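\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\scrA}{\mathscr{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ph}{{\amalg}}
\newcommand{\oph}{\overline{\amalg}}
\newcommand{\tile}{\mathrm{tile}}

\begin{document}

\title[Straightening braid diagrams]{Straightening braid diagrams:
the invariance of the parabolic differential module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spendlove and Vandervorst assign a bi-graded differential module to a
discretized positive braid and show that it is an invariant of the positive
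conjugacy class. Their argument rests on singular perturbation theory for
parabolic flows. We give an elementary proof. When an anchor point is inserted
into a diagram, pulling the free strand straight at that point is a deformation
retraction which respects the entire filtering by braid classes. This
retraction accounts for both stabilization and the braid relations. An example
shows that one clause of the original statement is false: stabilization
preserves the set that grades the module, but may enlarge its partial order.
We prove that clause in corrected form.
\end{abstract}

\maketitle

\section{Prelude}

A periodic sequence that evolves under a parabolic flow can lose crossings with
a stationary braid, but cannot gain them. The relative braid classes therefore
cut phase space into ordered tiles. Ghrist, van den Berg and Vandervorst
\cite{GVV} showed that the Conley index of a class is a topological invariant.
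Spendlove and Vandervorst \cite{SV} assemble the indices of all classes, and
the boundary maps between them, into a single invariant of the stationary
braid. This invariant is computed from a finite cubical complex, cf.\
\cite{HMS2}, and we show that its invariance can be proved on that complex as
well.

\subsection{Braid invariants}

A skeleton $y$ is a piecewise linear positive braid diagram. The topological
classes of one free strand relative to $y$ form a poset $\ph(y)$, and those
with non-zero homology form a subposet $\oph(y)$, the reduced tessellar phase
diagram. The parabolic differential module $\scrA(y)$ is the direct sum of
these homologies over a field $\K$, with a connection matrix as differential.
It is bi-graded by lap number and dimension. The extension $\E y$ is obtained
by repeating the last anchor point of every strand. Section~\ref{sec:braids}
gives the definitions.

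The following is the main result of \cite{SV}, cf.\ Theorems 5.33 and 5.34
there, with the one correction explained below.

\begin{theorem}\label{thm:main}
Let $y$ be a skeleton and let $\beta$ be its positive conjugacy class.
\begin{enumerate}
\item[(i)] \emph{(Stabilization)} The posets $\oph(y)$ and $\oph(\E y)$ have
the same elements, every relation of the first holds in the second, and
\[
\scrA(\E y)\cong\scrA(y)
\]
as $\oph(\E y)$-graded chain complexes.
\item[(ii)] \emph{(Invariance)} The set $\oph(y)$ depends only on $\beta$. The
orders given by the skeleta that represent $\beta$ generate a partial order
$\oph(\beta)$ on this set. For every such skeleton $y'$, of any period,
\[
\scrA(y')\cong\scrA(y)
\]
as $\oph(\beta)$-graded chain complexes.
\end{enumerate}
The isomorphisms preserve dimension and the filtering by lap number, and they
identify the bi-graded homologies of each class. In particular
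$\scrA(\beta):=\scrA(y)$ is an invariant of positive conjugacy.
\end{theorem}

Theorem 5.33 of \cite{SV} also asserts that $\oph(y)$ and $\oph(\E y)$ are
isomorphic as posets. Its proof uses that extension reflects order relations,
as well as preserving them. This fails in general.

\begin{theorem}\label{thm:example}
There is a skeleton $y$ of period $2$ for which the posets $\oph(y)$ and
$\oph(\E y)$ are not isomorphic.
\end{theorem}

The order $\oph(\beta)$ is the smallest that contains the orders of all
representatives of $\beta$. If these orders agree, then
Theorem~\ref{thm:main} is exactly the statement in \cite{SV}.

\subsection{Singular perturbation and straightening}

The proof in \cite{SV} extends that of the stabilization theorem
\cite[Thm.~20]{GVV}. The new coordinate is made the fast variable of a
singularly perturbed parabolic flow, and invariant sets are followed to the
singular limit. The passage from stabilization to conjugacy invariance then
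uses continuation of parabolic flows \cite[Thm.~15]{GVV} and the connectedness
of braid classes of large period \cite[Prop.~27]{GVV}. We know of no other
proof. Already for the index of a single class, it is remarked in
\cite[Sect.~1.1]{GVV} that the invariance theorems ``seem to evade a simple
algebraic-topological proof.''

We use none of these results, and no flow. We place the new anchor point
\emph{on} the existing segments of the skeleton, so that the diagram does not
change. The old phase space then lies in the new one as the set of free strands
that are straight at the new point. The linear retraction onto this set never
increases the crossing number, because an average of two non-zero numbers
cannot have the sign opposite to both (Section~\ref{sec:straight}). The two
sides of a braid relation are subdivisions of one permutation braid, so the
same retraction gives conjugacy invariance (Section~\ref{sec:conj}).
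Section~\ref{sec:example} proves Theorem~\ref{thm:example} and is not needed
for Theorem~\ref{thm:main}.

Both devices have classical models. Straightening is analogous to the
retraction of a path space onto broken geodesics, cf.\ \cite[\S16]{Milnor},
with the crossing number in the role of energy. Deriving braid relations from
reduced factorizations of permutations is standard in the theory of positive
braids, cf.\ \cite{Deligne}. The sign rule of Section~\ref{sec:descents} is the
combinatorial form of the comparison principle in \cite{GVV}, and the algebra
in Appendix~\ref{app} is standard connection matrix theory.

\section{Discretized braids and their differential modules}\label{sec:braids}

We recall the construction of \cite[Sects.~5.4.1 and 5.5.1]{SV}, and prove the
one geometric lemma that is needed for it to make sense.

\subsection{Skeleta}

It is convenient to continue the strands of a closed braid indefinitely in both
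directions.

\begin{definition}
A \emph{discretized braid} of period $d\ge1$ is a finite set of real sequences
$u=(u_i)_{i\in\Z}$, its \emph{strands}, which is invariant under the shift
$i\mapsto i+d$ and satisfies
\begin{equation}\label{eq:T}
u\ne v,\quad u_i=v_i\quad\Longrightarrow\quad
(u_{i-1}-v_{i-1})(u_{i+1}-v_{i+1})<0 .
\end{equation}
It is a (proper) \emph{skeleton} if it has two $d$-periodic strands $y^-<y^+$
such that all other strands, the \emph{inner} strands, lie strictly between
them and are not $d$-periodic.
\end{definition}

We call an index $i \bmod d$ an \emph{anchor}, and the numbers $u_i$ its
\emph{heights}. An anchor is \emph{simple} if its heights are distinct. The
extension $\E y$ replaces each $(u_0,\dots,u_d)$ by $(u_0,\dots,u_d,u_d)$. It
satisfies \eqref{eq:T} precisely when the anchor $d$ is simple, which is
understood whenever we write $\E y$.

Linear interpolation of the strands gives a diagram. Its crossings over one
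period, after a small perturbation if necessary, spell a positive word in the
Artin generators. Two words are \emph{positively conjugate} if they are related
by braid relations and cyclic rotations. The positive conjugacy class of a
discretized braid depends only on its diagram, and is constant along paths of
discretized braids.

\subsection{Descents}\label{sec:descents}

Let $y$ be a skeleton. The phase space $X$ is the $d$-dimensional box of
$d$-periodic sequences $x$ with $y^-\le x\le y^+$. The hyperplanes $x_i=u_i$,
$u\in y$, make $X$ a cubical complex. Its open $d$-cells are the \emph{top
cells}, and their points are \emph{generic}. A \emph{wall} is an open
$(d-1)$-cell between two top cells, which are then \emph{adjacent}.

For generic $x$, let $\lambda(x)$ be the number of crossings of $x$ with $y$
over one period. The \emph{class} $\langle x\rangle$ is the positive conjugacy
class of $y\cup\{x\}$. Both are constant on top cells. The class determines
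$\lambda$, which is the difference of the word lengths of $y\cup\{x\}$ and $y$.

A \emph{descent} is a step from a top cell $\xi$ to an adjacent top cell $\xi'$
with $\lambda(\xi')\le\lambda(\xi)$. Let $\ph(y)$ be the set of classes of top
cells, with the pre-order generated by
$\langle\xi'\rangle\le\langle\xi\rangle$ for all descents. Inspection of the
two segments of $x$ that end at $x_i$ gives the following rule.

\medskip\noindent
\textbf{Sign rule.} \emph{Let $d\ge2$, and let $x$ pass through a wall by a
change of $x_i$ alone. A strand $u$ that is passed gains crossings with $x$
only if the new sign of $x_i-u_i$ is opposite to the signs of both
$x_{i-1}-u_{i-1}$ and $x_{i+1}-u_{i+1}$.}

\begin{lemma}\label{lem:tile}
\leavevmode
\begin{enumerate}
\item[(i)] Adjacent top cells with the same crossing number have the same
class. Hence $\ph(y)$ is a poset, and $P<Q$ implies $\lambda(P)<\lambda(Q)$.
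\item[(ii)] For every $x\in X$, the classes of the top cells whose closures
contain $x$ have a least element, denoted by $\tile(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in X$. Call an inner strand $u$ with $u_i=x_i$ \emph{upper} at $i$ if
$u_{i\pm1}\ge x_{i\pm1}$, and \emph{lower} at $i$ if $u_{i\pm1}\le x_{i\pm1}$.
Call $i$ \emph{flat} if both kinds occur. By \eqref{eq:T} there is then just
one upper or lower strand at $i$, and it agrees with $x$ at $i-1$, $i$ and
$i+1$. If all indices were flat, these strands would coincide by \eqref{eq:T},
and $x$ would be a $d$-periodic inner strand. So some index is not flat.

(i) Let $x$ lie in the wall. It meets inner strands at only one anchor, and no
index is flat: this is clear for $d\ge2$, and for $d=1$ all indices are alike.
By symmetry assume that there are no lower strands. A maximal run of indices on
which $x$ agrees with a strand $u$ is then either a single transverse crossing,
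or is flanked on both sides by $u>x$. The first kind contributes one crossing
on each side of the wall. The second contributes none below the wall and two
above it. If the crossing numbers agree, only the first kind occurs. Then
$y\cup\{x\}$ satisfies \eqref{eq:T}, and passing through the wall is a path of
discretized braids.

(ii) For $d=1$ there is one such cell, or two adjacent ones. Let $d\ge2$. The
top cells around $x$ are labeled by signs $\epsilon_i$, one for each anchor at
which $x$ meets an inner strand, giving the direction in which $x_i$ is
displaced. By the sign rule, changing $\epsilon_i$ to $+$ can add crossings
only with an upper strand, and changing it to $-$ only with a lower strand. So
if $i$ is not flat, there is a sign $\epsilon_i^*$ such that changing
$\epsilon_i$ to $\epsilon_i^*$ is always a descent. If $i$ is flat, changing
$\epsilon_i$ to $\epsilon_{i-1}$ is a descent, again by the sign rule. Make
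these changes from left to right over one period, beginning at a fixed index
that is not flat. This leads by descents from any top cell around $x$ to one
and the same top cell.
\end{proof}

\subsection{The parabolic differential module}

The map $\tile\colon X\to\ph(y)$ is constant on cells. For a down-set $\alpha$
of $\ph(y)$, the set $F_\alpha X:=\tile^{-1}\alpha$ is the subcomplex
\begin{equation}\label{eq:F}
F_\alpha X=\bigcup\bigl\{\mathrm{cl}\,\xi \bigm| \xi\text{ a top cell},\
\langle\xi\rangle\in\alpha\bigr\}.
\end{equation}
The cellular chain complex $C(X)$ over $\K$ is therefore $\ph(y)$-graded, in
the sense of Appendix~\ref{app}. The summand $G_PC(X)$ is spanned by the cells
in $\tile^{-1}P$, and its homology is the Borel--Moore homology of that tile.

\begin{definition}
The \emph{reduced tessellar phase diagram} $\oph(y)$ is the subposet of
$\ph(y)$ of classes $P$ with $H(G_PC(X))\ne0$. The \emph{parabolic differential
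module} is the Conley complex of $C(X)$,
\[
\scrA(y)=\bigoplus_{P\in\oph(y)}H\bigl(G_PC(X)\bigr).
\]
The summand $H_q(G_PC(X))$ has bi-degree $(p,q)$, where $p=\lambda(P)/2$ is the
\emph{lap number}.
\end{definition}

\begin{remark}
In \cite{SV} the order is first given on all cells. A cell lies above its
faces, and above the top cells of least crossing number around it. By
Lemma~\ref{lem:tile} this induces the order on classes used here. Moreover, the
connection matrix is formed in \cite{SV} over the strongly connected components
of the graph of descents, after which components of equal class are merged.
Such components have equal crossing numbers and are thus incomparable, so the
result is a Conley complex over $\ph(y)$.
\end{remark}

\section{Subdivision and straightening}\label{sec:straight}

A \emph{subdivision} $y'$ of $y$ is obtained by inserting a new anchor between
$i$ and $i+1$, in every period, with heights
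\[
u_*=(1-\tau)u_i+\tau u_{i+1},\qquad u\in y,
\]
for a fixed $\tau\in(0,1)$. It is a skeleton of period $d+1$ with the same
diagram as $y$. Its phase space is $X'=X\times[y^-_*,y^+_*]$. For $x\in X$
write $x_*=(1-\tau)x_i+\tau x_{i+1}$, and define
\[
s(x)=(x,x_*),\qquad r(x,z)=x,\qquad h_t(x,z)=\bigl(x,(1-t)z+tx_*\bigr).
\]
Then $rs=\mathrm{id}_X$, and $h_t$, $0\le t\le 1$, is a homotopy from
$\mathrm{id}_{X'}$ to $sr$.

\begin{proposition}\label{prop:straight}
Let $y'$ be a subdivision of $y$.
\begin{enumerate}
\item[(i)] $\ph(y)\subset\ph(y')$, and the inclusion is order-preserving.
\item[(ii)] For every down-set $\alpha$ of $\ph(y')$, the map
$r\colon F_\alpha X'\to F_\alpha X$ is a homotopy equivalence, where
$F_\alpha X$ is given by \eqref{eq:F}.
\item[(iii)] $\oph(y)$ and $\oph(y')$ have the same elements, and
$\scrA(y')\cong\scrA(y)$ as $\oph(y')$-graded chain complexes.
\end{enumerate}
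\end{proposition}

\begin{proof}
For $x$ outside finitely many hyperplanes, both $x$ and $s(x)$ are generic.
They give the same diagram, so $\langle s(x)\rangle=\langle x\rangle$. Thus
$\ph(y)\subset\ph(y')$ as sets.

Take such an $x$, and let $(x,z)$ be generic. Along the path $h_t(x,z)$ only
the new coordinate moves, monotonically towards $x_*$. Once it has passed a
height $u_*$, its difference with $u_*$ has the sign of
\begin{equation}\label{eq:key}
x_*-u_*=(1-\tau)(x_i-u_i)+\tau(x_{i+1}-u_{i+1}).
\end{equation}
This is the sign of at least one of the two terms on the right. By the sign
rule, every passage through a wall is a descent. So if the class of $(x,z)$
lies in $\alpha$, then the whole path lies in $F_\alpha X'$ and
$\langle x\rangle\in\alpha$. The points considered are dense in each top cell,
and the sets \eqref{eq:F} are closed. Continuity now gives
\begin{equation}\label{eq:incl}
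s(F_\alpha X)\subset F_\alpha X',\qquad r(F_\alpha X')\subset F_\alpha X,\qquad
h_t(F_\alpha X')\subset F_\alpha X',
\end{equation}
which proves (ii).

Next let $x$ lie in a wall of $X$ between top cells of classes $P$ and $Q$, and
put $R=\tile(s(x))\in\ph(y')$. Apply the first inclusion in \eqref{eq:incl} to
the down-sets generated by $P$ and by $Q$. This gives $R\le P$ and $R\le Q$ in
$\ph(y')$. The second inclusion, applied to the down-set generated by $R$,
gives $P\le R$ or $Q\le R$. So $P$ and $Q$ are comparable in $\ph(y')$. By
Lemma~\ref{lem:tile}(i) their crossing numbers decide the direction, as they do
in $\ph(y)$. This proves (i).

By (i) we may regard $C(X)$ and its Conley complex $\scrA(y)$ as
$\ph(y')$-graded, with zero summands at the new classes. The projection $r$ is
cellular. By (ii) it induces a filtered chain map $C(X')\to C(X)$ to which
Lemma~\ref{lem:alg} applies. This proves (iii).
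\end{proof}

\section{Stabilization and positive conjugacy}\label{sec:conj}

Call two skeleta \emph{similar} if one is obtained from the other by
translating the index and by applying an increasing homeomorphism of the real
line to the heights at each anchor. These homeomorphisms identify the cubical
complexes. Interpolating them linearly with the identity shows that
corresponding top cells have the same class. Similar skeleta therefore have the
same $\ph$, $\oph$ and $\scrA$.

A \emph{move} is a similarity, a subdivision, or the inverse of a subdivision.
Moves preserve the positive conjugacy class. The converse holds as well.

\begin{lemma}\label{lem:moves}
Positively conjugate skeleta are joined by finitely many moves.
\end{lemma}

\begin{proof}
We first make all anchors simple. If $i$ is not simple, subdivide on both sides
of it, with heights
\[
u_i+\delta(u_{i-1}-u_i)\quad\text{and}\quad u_i+\delta(u_{i+1}-u_i).
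\]
For small $\delta>0$ both new anchors are simple, by \eqref{eq:T}. Also by
\eqref{eq:T}, the heights on the left are in the same order as the numbers
$u_i-\delta(u_{i+1}-u_i)$, and may be replaced by them. Now every $u_i$ is the
mean of its two neighbors, and an inverse subdivision removes the anchor $i$.

A skeleton with simple anchors is determined up to similarity by the list
$(\pi_0,\dots,\pi_{d-1})$, where $\pi_i$ is the permutation of the positions of
the strands from anchor $i$ to anchor $i+1$. Two segments cross at most once,
so the word of the skeleton is a concatenation of reduced words for the
$\pi_i$. The following two operations on lists are achieved by moves.

(a) \emph{Insert the identity permutation at any place.} It suffices to
subdivide close to the anchor in question.

(b) \emph{If $\pi_i$ has a reduced word $\sigma w$, with $\sigma$ a single
letter, replace the entry $\pi_i$ by the two permutations of $\sigma$ and $w$.}
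By (a) we may assume $d\ge2$. The two strands exchanged by $\sigma$ are
neighbors at anchor $i$, and they cross before anchor $i+1$. Move their heights
at $i$ close together. Their crossing then tends to $i$, while all other
crossings in $[i,i+1]$ stay away from $i$. Subdivide just after this first
crossing.

By (a) and (b), a skeleton with word $w$ is joined to the skeleton $y_w$ whose
list consists of the letters of $w$ (one identity if $w$ is empty). If $w'$ is
a cyclic rotation of $w$, then $y_{w'}$ is similar to $y_w$. Suppose that $w$
and $w'$ differ by one braid relation. Its two sides are reduced words for the
same permutation. Hence $y_w$ and $y_{w'}$ both arise by (b) from the list in
which those two or three letters are merged into one entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The skeleton $\E y$ is similar to the subdivision of $y$ between $d-1$ and $d$
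with $\tau$ close to $1$. So (i) is a case of
Proposition~\ref{prop:straight}.

For (ii), join $y$ to $y'$ by Lemma~\ref{lem:moves}. By
Proposition~\ref{prop:straight} no move changes the set $\oph$, which thus
depends only on $\beta$. The crossing number increases strictly along the
strict relations of every representative, so these relations generate a partial
order $\oph(\beta)$. Each move gives an isomorphism of modules that is filtered
for the order of one of its two skeleta, and hence for $\oph(\beta)$. The
composition is the required isomorphism.

Finally, the classes of lap number at most $p$ form a down-set, so the
filtering by lap number is preserved. The diagonal blocks of a filtered
isomorphism identify the homologies of the individual classes.
\end{proof}

\section{An example}\label{sec:example}

Let $y$ be the skeleton of period $2$ with $y^-=0$, $y^+=10$, and the following
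inner strands $(u_0,u_1,u_2)$, grouped into closed components:
\[
\begin{array}{ll}
A\colon\ (1,5,4),\ (4,9,1);\qquad & B\colon\ (5,3,7),\ (7,4,5);\\[2pt]
C\colon\ (8,1,9),\ (9,2,8); & D\colon\ (2,6,3),\ (3,7,6),\ (6,8,2).
\end{array}
\]
Let $\xi$ and $\eta$ be the top cells that contain $(x_0,x_1)=(7.5,2.5)$ and
$(4.5,4.5)$, respectively. Put $P=\langle\xi\rangle$ and
$Q=\langle\eta\rangle$.

\begin{lemma}\label{lem:ex1}
The classes $P$ and $Q$ are distinct elements of $\oph(y)$, and $Q$ is maximal
in $\ph(y)$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_2+\lambda_3$, where $\lambda_k$ counts the crossings of
$x$ with the components that have $k$ strands. Both terms are invariant under
braid relations and cyclic rotations, so they depend only on the class of $x$.

Each of $A$, $B$, $C$ consists of four segments, which join its two heights at
anchor $0$ to its two heights at anchor $1$ in all possible ways. The strand
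$x$ crosses all four exactly when $x_0$ is above both of the former and $x_1$
is below both of the latter, or vice versa. Thus $\lambda_2\le12$, with
equality precisely on the four top cells that contain
\[
(0.5,\,9.5),\qquad(4.5,\,4.5),\qquad(7.5,\,2.5),\qquad(9.5,\,0.5).
\]
On these cells $\lambda_3=6,4,6,6$, respectively. Hence $\eta$ is the only top
cell of class $Q$, and in particular $P\ne Q$.

All walls of $\xi$ and $\eta$ come from $A$, $B$ or $C$. Leaving either cell
through a wall therefore keeps $\lambda_3$ and lowers $\lambda_2$. So no
descent ends in $\eta$, and $Q$ is maximal. It also follows that all proper
faces of $\xi$ and $\eta$ lie in lower tiles. The two cells are thus non-zero
cycles of top dimension in $G_PC(X)$ and $G_QC(X)$, and $P,Q\in\oph(y)$.
\end{proof}

\begin{lemma}\label{lem:ex2}
$Q<P$ in $\ph(\E y)$.
\end{lemma}

\begin{proof}
The strands of $\E y$ have $u_3=u_2$, and a free strand is a triple
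$(x_0,x_1,x_2)$ with $x_3=x_0$. Consider the path
\[
(7.5,\,2.5,\,7.5)\to(4.5,\,2.5,\,7.5)\to(4.5,\,4.5,\,7.5)\to(4.5,\,4.5,\,4.5),
\]
which begins in class $P$ and ends in class $Q$.
\begin{itemize}
\item First $x_0$ passes below the strands with $u_0=7,6,5$. These have
$u_1=4,8,3$, all above $x_1=2.5$.
\item Next $x_1$ passes above the strands with $u_1=3,4$. These have $u_2=7,5$,
both below $x_2=7.5$.
\item Finally $x_2$ passes below the strands with $u_2=7,6,5$. These have
$u_3=7,6,5$, all above $x_3=4.5$.
\end{itemize}
By the sign rule each of the eight steps is a descent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Theorem~\ref{thm:main}(i), the finite poset $\oph(\E y)$ has the same
elements as $\oph(y)$ and contains all of its relations. By
Lemmas~\ref{lem:ex1} and \ref{lem:ex2} it has at least one more relation. The
two posets are therefore not isomorphic.
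\end{proof}

\section{Postlude}

\subsection{Homotopy types}

The maps in \eqref{eq:incl} do not depend on $\alpha$. They are therefore
homotopy equivalences of all pairs $(F_\alpha X,F_{\alpha'}X)$ with
$\alpha'\subset\alpha$. For $P$ maximal in $\alpha$, the pointed space
$F_\alpha X/F_{\alpha\smallsetminus\{P\}}X$ is the one-point compactification
of $\tile^{-1}P$. By Lemma~\ref{lem:moves} its homotopy type is the same for
all representatives of $\beta$. This recovers the invariance of the homotopy
index of \cite{GVV} for one free strand and a proper skeleton. The theorem in
\cite{GVV} also allows several free strands, which we have not treated.

\subsection{Stable orders}

The orders $\oph(\E^ky)$, $k\ge0$, form an increasing sequence of relations on
one finite set. Hence $\oph(\E^{k+1}y)=\oph(\E^ky)$ as posets for large $k$,
and from then on the stabilization statement of \cite{SV} holds as written. We
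do not know whether this limit order is always $\oph(\beta)$.

\appendix

\section{Graded chain complexes}\label{app}

Let $\sP$ be a finite poset, and consider finite-dimensional $\K$-vector spaces
$C=\bigoplus_{P\in\sP}G_PC$. A linear map between such spaces is
\emph{filtered} if its block from $G_Q$ to $G_P$ vanishes unless $P\le Q$. It
remains filtered when the order is enlarged. A \emph{$\sP$-graded chain
complex} is a chain complex with such a decomposition in each dimension and a
filtered differential. For a down-set $\alpha$, the sum
$F_\alpha C=\bigoplus_{P\in\alpha}G_PC$ is a subcomplex. Each $G_PC$ is a
complex under the diagonal block of the differential, and $C$ is \emph{strict}
if all these blocks vanish. An \emph{isomorphism} of $\sP$-graded chain
complexes is a filtered chain map with a filtered inverse.

A \emph{Conley complex} of $C$ is a strict $\sP$-graded chain complex that is
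chain homotopy equivalent to $C$ through filtered maps and homotopies. Its
differential is a \emph{connection matrix}. Every $\sP$-graded chain complex
over a field has a Conley complex, cf.\ \cite{RS,HMS}, and its summand at $P$
is $H(G_PC)$. Asking only for an isomorphism of Cartan--Eilenberg systems, as
in \cite[Ch.~4]{SV}, gives the same notion by \cite[Thm.~B]{SV2}. The following
standard lemma includes the uniqueness of the Conley complex.

\begin{lemma}\label{lem:alg}
Let $f\colon C'\to C$ be a filtered chain map that induces isomorphisms
$H(F_\alpha C')\to H(F_\alpha C)$ for all down-sets $\alpha$. Then any Conley
complexes $A'$ of $C'$ and $A$ of $C$ are isomorphic as $\sP$-graded chain
complexes.
\end{lemma}

\begin{proof}
The composition $g\colon A'\to C'\to C\to A$ has the same property as $f$.
Apply the five lemma to the down-sets $\{Q<P\}\subset\{Q\le P\}$. It shows that
the diagonal block $G_PA'\to G_PA$ of $g$ is an isomorphism on homology, and
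hence an isomorphism by strictness. So $g$ is block triangular with invertible
diagonal blocks, and has a filtered inverse.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Deligne}
P.~Deligne, \emph{Action du groupe des tresses sur une cat\'egorie},
Invent. Math. \textbf{128} (1997), 159--175.

\bibitem{GVV}
R.~W. Ghrist, J.~B. van den Berg and R.~C. Vandervorst,
\emph{Morse theory on spaces of braids and Lagrangian dynamics},
Invent. Math. \textbf{152} (2003), 369--432.

\bibitem{HMS}
S.~Harker, K.~Mischaikow and K.~Spendlove,
\emph{A computational framework for connection matrix theory},
J. Appl. Comput. Topol. \textbf{5} (2021), 459--529.

\bibitem{HMS2}
S.~Harker, K.~Mischaikow and K.~Spendlove,
\emph{Morse theoretic templates for high dimensional homology computation},
arXiv:2105.09870.

\bibitem{Milnor}
J.~Milnor, \emph{Morse theory}, Annals of Mathematics Studies, no.~51,
Princeton University Press, 1963.

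\bibitem{RS}
J.~W. Robbin and D.~A. Salamon,
\emph{Lyapunov maps, simplicial complexes and the Stone functor},
Ergodic Theory Dynam. Systems \textbf{12} (1992), 153--183.

\bibitem{SV}
K.~Spendlove and R.~Vandervorst,
\emph{The algebra of semi-flows: a tale of two topologies},
arXiv:2207.06971, version dated August 14, 2023.

\bibitem{SV2}
K.~Spendlove and R.~Vandervorst,
\emph{Graded differential groups, Cartan--Eilenberg systems and conjectures in
Conley index theory}, arXiv:2406.19977.

\end{thebibliography}

\end{document}
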